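\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\tU}{\tilde U}
\renewcommand{\Im}{\operatorname{Im}}

\title{Wave field correlations in mismatched random media:\\ the joint limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two solutions of the Schr\"odinger equation, with wavelength $\eps$, in two slightly different time-independent random media of correlation length $\delta$, in dimension $d\ge3$. Bal and Ryzhik derived a Fokker-Planck equation for their correlation by letting first $\eps\to0$ and then $\delta\to0$. We prove that this equation holds whenever $\delta\to0$ and $\eps/\delta\to0$, with no other relation between the two scales, and for pure states. When $\eps/\delta$ has a positive limit we obtain a radiative transfer equation instead. Even without a mismatch, the joint Fokker-Planck limit was known only for wavelengths exponentially small in $1/\delta$. The proof uses a decomposition of the wave into self-avoiding histories when $\eps/\delta$ is polynomially small, and a local estimate for the resolvent otherwise.
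\end{abstract}

\section{Introduction}

Two high frequency waves that start from the same data and travel through slightly different random media gradually lose their mutual coherence. Bal and Ryzhik \cite{BR} computed this loss when the wavelength $\eps$ is much shorter than the correlation length $\delta$ of the media, and $\delta$ is much shorter than the propagation distance. They first let $\eps\to0$, which replaces the waves by rays carrying a phase difference. They then showed that the position, momentum and phase difference of a ray converge to a diffusion as $\delta\to0$. This gives a Fokker-Planck equation for the correlation. It extends the momentum diffusion theorem of Kesten and Papanicolaou \cite{KP}; see \cite{DGL,KR,KR2} for rays in two dimensions and on longer time scales.

The order of the limits is a serious restriction, because the rays are unstable and approximate the wave only up to the Ehrenfest time. The closest result in which both parameters vanish together is due to Bal, Komorowski and Ryzhik \cite{BKR}. It concerns mixtures of acoustic waves in a single medium and requires $\delta\ge|\ln\eps|^{-2/3+\mu}$ with $\mu>0$. At the other extreme, $\eps=\delta$, the linear Boltzmann equation was derived for a single Gaussian medium by Spohn \cite{Sp} and by Erd\H os and Yau \cite{EY}; see \cite{H,BDH} for more recent methods and longer times. The corresponding equation for two media was obtained formally in \cite{BV}, and in the paraxial approximation in \cite{BR2}. We know of no derivation for a time-independent medium between these extremes, for instance for any power law $\delta=\eps^\alpha$ with $0<\alpha<1$.

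This paper covers the whole range $\eps\le C\delta$. The Fokker-Planck equation of \cite{BR} holds as soon as $\eps/\delta\to0$, and a radiative transfer equation takes its place when $\eps/\delta$ has a positive limit. As in \cite{BR} we take $d\ge3$ and study the mean correlation. Our mixing assumption is weaker than theirs, but we assume that the media are $C^\infty$ rather than $C^2$. We do not give a rate of convergence, and we do not address the self-averaging proved in \cite{BKR}.

There are two arguments. If $\eps/\delta$ is bounded by a power of $\delta$, we write the wave as a finite sum over coarse phase space histories. Along a history that avoids its own past, the medium ahead is unexplored and can be averaged. This is a wave version of the stopping times of \cite{KP}. Sums over phase space paths also appear in \cite{Gr,H}. The main points here are that distinct histories are asymptotically orthogonal, and that on a short macroscopic interval the true evolution is close to one that can only move forward. If $\eps/\delta$ exceeds a small power of $\delta$, diffraction spreads the wave, and we show that the resolvent is locally close to the free one. This part follows the scheme of Black, Drogin and Hern\'andez \cite{BDH} for the Gaussian lattice model: an $\ell^4$ bound, concentration, and a self-consistent equation. Each step needs a different proof for a mixing field.

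Section \ref{sec:eq} introduces the model, recalls the result of \cite{BR} and computes the limiting operators. The main results are stated in Section \ref{sec:main}. Sections \ref{sec:hist} and \ref{sec:res} contain the two arguments.

\section{The random Schr\"odinger equations}\label{sec:eq}

Let $d\ge3$, $h=\eps/\delta$ and $\lambda=\sqrt\delta$. Given a real random field $F=(V,S)$ and $\xi\in\Rm$, set
\[
V^\xi=V+h\xi S,\qquad H^\xi=-\frac{\eps^2}2\Delta+\lambda V^\xi\Big(\frac x\delta\Big),\qquad U^\xi(t)=e^{-itH^\xi/\eps}.
\]
The two waves are $\psi_\eps(t)=U^0(t)\psi^0_\eps$ and $\phi_\eps(t)=U^1(t)\psi^0_\eps$. The mismatch is thus $\eps\delta^{-1/2}S(x/\delta)$, as in \cite{BR}. The cross Wigner transform $W_\eps$ is defined by
\[
\int a(x,k)W_\eps(t,x,k)\,dx\,dk=\la\phi_\eps(t),a^w\psi_\eps(t)\ra .
\]
Here $a^w=a^w(x,\eps D)$ is the Weyl quantization, $D=-i\nabla$, and the inner product is linear in its second argument. We use the standard symbol calculus \cite[Chapter 4]{Z} freely. We write $\Rm^d_*=\Rm^d\setminus\{0\}$, and $C_b^\infty$ for the functions that are bounded with all their derivatives.

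The initial data are deterministic, $\|\psi^0_\eps\|=1$, and their Wigner transforms converge to a probability measure $W_0$ on $\Rm^d\times\Rm^d_*$.

\subsection{A review of the iterated limit}

We assume that $F$ is stationary and has mean zero, and that each of its derivatives is bounded by a deterministic constant. Let $\beta(\rho)$ be the total variation distance between the joint law of the restrictions of $F$ to $B(0,\rho)$ and to $B(0,2\rho)^c$, and the product of their laws. We assume that
\begin{equation}\label{mix}
\beta(\rho)\le C_m\rho^{-m}\quad\hbox{for all }m.
\end{equation}
This follows from the uniform mixing condition of \cite{BR}. The covariances, such as $R^{SV}(y)=\E[S(0)V(y)]$, are then Schwartz functions. Finally, as in \cite{BR}, we assume that the power spectrum $\hat R^{VV}(p)=\int e^{-ip\cdot y}R^{VV}(y)dy$ does not vanish identically on any hyperplane through the origin.

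At fixed $\delta$, the limit $\eps\to0$ is described by the rays
\begin{equation}\label{rays}
\dot X^\delta=K^\delta,\qquad (\dot K^\delta,\dot Z^\delta)=\delta^{-1/2}\,\Xi(X^\delta/\delta),\qquad \Xi=(-\nabla V,S),
\end{equation}
each weighted by $e^{iZ^\delta}$. The main theorem of \cite{BR}, after the change $K\to-K$, states that $(X^\delta,K^\delta,Z^\delta)$ converges in law to the diffusion $(X,K,Z)$ with generator
\begin{equation}\label{gen}
\mathcal L=k\cdot\nabla_x+\nabla_{k,z}\cdot\mathcal M(k)\nabla_{k,z},\qquad
\mathcal M(k)=\int_0^\infty\E[\Xi(0)\otimes\Xi(sk)]\,ds .
\end{equation}
The symmetric part of $\mathcal M$ is non-negative. Its momentum block $\mathsf D(k)=-\int_0^\infty\nabla^2R^{VV}(sk)ds$ has range $k^\perp$, and $|K|$ is conserved. We write $\mathbf P$ and $\mathbf E$ for the law of this diffusion when $(X(0),K(0))$ has law $W_0$ and $Z(0)=0$.

We recall that a possibly degenerate diffusion operator with $C_b^\infty$ coefficients has a well-posed martingale problem, and that its semigroup preserves $C_b^\infty$ \cite[Sections 3.2 and 6.3]{SV}. This applies to $\mathcal L$ on every annulus in $k$.

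\subsection{A formal analysis of the Wigner equation}

In the variables $y=x/\delta$ and $\sigma=t/\delta$ the semiclassical parameter is $h$. Let $\Phi_\sigma b$ be the symbol of the free Heisenberg evolution of $b^w$, so that $\Phi_\sigma b=b(y+\sigma k,k)$. Let $\cI b$ be the symbol of $\frac ih(V^1b^w-b^wV^0)$. Second order perturbation theory suggests the collision operator
\[
Q_h=\int_0^\infty J_h(\sigma)\,d\sigma,\qquad J_h(\sigma)b=\E[\cI\,\Phi_\sigma\cI b].
\]
Multiplying $b^w$ by $e^{ip\cdot y}$ on the left or on the right gives the symbol $e^{ip\cdot y}b(y,k\mp hp/2)$. Put $R^{ij}(y)=\E[V^i(0)V^j(y)]$ and $\Omega=p\cdot k+h|p|^2/2$. For $b=b(k)$ we find
\begin{equation}\label{Jh}
J_h(\sigma)b=\frac1{h^2}\int\Big\{2\cos(\sigma\Omega)\hat R^{10}(p)b(k+hp)-\big(e^{i\sigma\Omega}\hat R^{11}(p)+e^{-i\sigma\Omega}\hat R^{00}(p)\big)b(k)\Big\}\frac{dp}{(2\pi)^d}.
\end{equation}
As $h\to0$, $\cI$ tends to $\mathcal D(y)=-\nabla V(y)\cdot\nabla_k+iS(y)$. We therefore set $J_0(\sigma)=\E[\mathcal D(0)\mathcal D(\sigma k)]$. With $L_h=k\cdot\nabla_x+Q_h$ we then have $L_0=e^{-iz}\mathcal Le^{iz}$. For $h>0$,
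\begin{equation}\label{Qh}
Q_hb(k)=\frac1{h^2}\int\delta_0(\Omega)\hat R^{10}(p)b(k+hp)\frac{dp}{(2\pi)^{d-1}}-\nu_h(k)b(k),
\end{equation}
where $\nu_h$ is smooth on $\Rm^d_*$ and the Dirac mass $\delta_0(\Omega)$ enforces $|k+hp|=|k|$. In both cases $e^{tL_h}$ preserves $C_c^\infty(\Rm^d\times\Rm^d_*)$. For $h>0$ this follows from the Dyson series, since $Q_h$ is bounded on $C^m$ of each annulus.

\begin{lemma}\label{lem:J}
For $b\in C_c^\infty(\Rm^d_*)$ and bounded $h$ we have $\|J_h(\sigma)b\|_\infty\le C\la\sigma\ra^{-3/2}$, where $C$ depends on $b$ through its support and finitely many derivatives. The map $h\mapsto Q_hb$ is continuous from $[0,\infty)$ to $L^\infty$.
\end{lemma}

\noindent{\bf Proof.} Suppose that $b=0$ for $|k|\le3c$. Split (\ref{Jh}) with a cutoff $\chi(hp/c)$, where $\chi$ is even, supported in the unit ball, and equal to one near the origin. In the outer part the amplitude is $O(h^m)$ in the Schwartz class, for every $m$. The dispersive estimate bounds this part by $C_mh^m\min(1,(h\sigma)^{-d/2})\le C\la\sigma\ra^{-3/2}$.

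The inner part vanishes unless $|k|\ge2c$. Freeze the cutoff, and replace $h$ by $h'\in[0,h]$ inside the braces. The integral vanishes to second order at $h'=0$, as one sees from the change $p\to-p$. By Taylor's formula it suffices to bound its second derivative in $h'$. Since $|\nabla_p\Omega|=|k+h'p|\ge c$, this derivative is $O(\la\sigma\ra^{-m})$. Finally, $J_h(\sigma)b$ is continuous in $h\ge0$ for fixed $\sigma$, and dominated convergence applies. $\Box$

\section{The joint limit and the phase diffusion}\label{sec:main}

\subsection{An example: independent mismatch}

If $V$ and $S$ are independent, the equation dual to $L_0$ is
\[
\frac{\partial W}{\partial t}+k\cdot\nabla_xW=\nabla_k\cdot(\mathsf D(k)\nabla_kW)-\nu(k)W,\qquad\nu(k)=\int_0^\infty R^{SS}(sk)\,ds .
\]
When $R^{SS}$ is radial, our result gives the decay law
\[
\E\la\phi_\eps(t),\psi_\eps(t)\ra\to\int e^{-t\nu(k)}\,dW_0
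\]
along every sequence with $\eps\ll\delta\ll1$.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\delta\to0$ and $\eps/\delta\to h_*\in[0,\infty)$. For all $t\ge0$ and $a\in C_c^\infty(\Rm^d\times\Rm^d_*)$,
\[
\int a\,\E W_\eps(t)\,dx\,dk\ \to\ \int e^{tL_{h_*}}a\;dW_0 .
\]
In particular, if $\eps/\delta\to0$ at any rate, the limit is $\mathbf E\big[e^{iZ(t)}a(X(t),K(t))\big]$.
\end{theorem}

The condition $\eps/\delta\to0$ cannot be dropped from the last statement, since (\ref{Qh}) is a different, non-local operator. When $h_*=0$, the theorem with $S=0$ shows that $\psi_\eps(t)$ loses no mass to infinity or to $k=0$. Hence any $a\in C_b^\infty$, and in particular $a=1$, is then allowed.

When the scales are separated by a power we obtain the whole limit process.

\begin{theorem}\label{thm:multi}
Let $\delta\to0$ and $\eps\le\delta^{1+\kappa_0}$ for some fixed $\kappa_0>0$. Let $0=t_0<t_1<\dots<t_n$, $\xi_j\in\Rm$ and $a_j\in C_b^\infty$. Then
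\begin{align*}
&\E\big\la U^{\xi_n}(t_n-t_{n-1})\cdots U^{\xi_1}(t_1)\psi^0_\eps,\ a_n^wU^0(t_n-t_{n-1})\cdots a_1^wU^0(t_1)\psi^0_\eps\big\ra\\
&\qquad\to\ \mathbf E\prod_{j=1}^na_j(X(t_j),K(t_j))\,e^{i\xi_j(Z(t_j)-Z(t_{j-1}))}.
\end{align*}
\end{theorem}

Take $W_0$ to be a point mass and $\eps=\eps(\delta)$ so small that Egorov's theorem applies. Theorem \ref{thm:multi} then gives the convergence of all finite dimensional distributions of the rays (\ref{rays}). This recovers the limit process of \cite{BR}, under the mixing condition (\ref{mix}).

In both proofs we may replace $\psi^0_\eps$ by a normalized multiple of $\chi(x)f(\eps D)\psi^0_\eps$, with $\chi\in C_c^\infty(\Rm^d)$ and $f\in C_c^\infty(\Rm^d_*)$, at an arbitrarily small cost in $L^2$. We do so from now on. A quantity is called \emph{negligible} if it is $O(\delta^m)$ for every $m$, uniformly in the other variables in question.

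\section{Proof of Theorem \ref{thm:multi}}\label{sec:hist}

We may assume that $\kappa_0\le1$ and $|a_j|\le1$. Set $\kappa=\kappa_0/100$ and $\rho=\delta^{-\kappa}$. Since $h\le\delta^{\kappa_0}$, a quantity that is $O(h^\infty)$ remains negligible after division by $\eps$. Let $\cS$ be the class of symbols with $|\partial_y^\alpha\partial_k^{\alpha'}b|\le C_{\alpha\alpha'}\rho^{|\alpha'|}$, where $y=x/\delta$. For random vectors we write $\|u\|_*=(\E\|u\|^2)^{1/2}$.

We fix a small time step $\tau$ and put $\theta=\tau^{1/4}$. We let $\delta\to0$ first and $\tau\to0$ afterwards. Constants in terms that vanish with $\delta$ may depend on $\tau$; other constants do not. Choose $M$ so that, up to time $t_n+1$, the diffusion stays well inside $\{|x|\le M,\ M^{-1}\le|k|\le M\}$.

Let $C_0=20d$ and $M^{-1}\le|k_0|\le M$. With $\chi\in C_c^\infty$ equal to one on the unit ball, define
\[
\omega(k)=\frac{|k|^2}2-\frac{|k-k_0|^2}2\Big[1-\chi\Big(\frac{k-k_0}{C_0\theta}\Big)\Big].
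\]
Thus $\omega=|k|^2/2$ on $B(k_0,C_0\theta)$, and $\omega$ is affine outside a compact set. Everywhere we have $|\nabla\omega-k_0|\le C\theta$ and $|\nabla^2\omega|\le C$. The \emph{directed} evolution $\tU^\xi(t)$ is obtained from $U^\xi(t)$ by replacing $-\eps^2\Delta/2$ with $\omega(\eps D)$. The directed diffusion has the generator $\mathcal L_\omega$ obtained from (\ref{gen}) by replacing $k$ with $\nabla\omega(k)$ in the coefficients.

The first lemma is a maximal velocity bound of the kind studied in \cite{APSS}.

\begin{lemma}\label{lem:speed}
Let $e$ be a unit vector and $v>\sup e\cdot\nabla\omega$. For all bounded measurable fields $F$, all $x_1\in\Rm$, $t\ge0$ and $s>0$,
\[
\big\|\one_{\{e\cdot x>x_1+vt+s\}}\tU^\xi(t)\one_{\{e\cdot x<x_1\}}\big\|\le C(\eps/s)^m,
\]
where $m$ is arbitrary and $C$ depends only on $m$, $\omega$ and $v-\sup e\cdot\nabla\omega$.
\end{lemma}

Fix $\tau'\in[\tau/2,\tau]$. A \emph{word} is a product of at most $\ln^2\delta$ factors of two kinds: multipliers $b(\eps D)$, with $|b|\le1$ and $b$ in a bounded subset of $\cS$; and propagators $\tU^\xi(s)$, $s\ge0$, of total duration at most $\tau'$.

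Let $u=u[F]$ be a vector defined for all measurable fields $F$ with a given bound. Suppose that it is bounded in $L^2$ and negligible outside a fixed ball, uniformly in $F$. We call $u$ \emph{fresh} for $(\omega,\tau')$ if the following holds for every word $\Pi$, every $x$, and every $s\in[\delta\rho,4\delta\rho]$:
\begin{equation}\label{fresh}
\hbox{changing $F(\cdot/\delta)$ in $B(x+sk_0,s|k_0|/2)$ changes $\one_{B(x,2d\delta)}\Pi u$ negligibly.}
\end{equation}
Sums of a bounded number of fresh vectors are fresh. The next two lemmas say that fresh waves obey the Fokker-Planck equation of the directed model, and that this model is accurate.

\begin{lemma}\label{lem:gen}
Let $u,u'$ be fresh. Let $\psi(s)=\tU^\xi(s)\Pi u$ and $\phi(s)=\tU^{\xi'}(s)\Pi'u'$ for $s\le t$, where $\tU^\xi(t)\Pi$ and $\tU^{\xi'}(t)\Pi'$ are words. Put $L_\omega=e^{-i(\xi'-\xi)z}\mathcal L_\omega e^{i(\xi'-\xi)z}$. Let $a(s,x,k)$ satisfy $|\partial_s^j\partial_x^\alpha\partial_k^{\alpha'}a|\le C_{j\alpha\alpha'}\rho^{|\alpha'|}$, and let $\zeta(k)\in\cS$ equal one on the support of $a$. Then, up to a negligible error,
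\[
\Big|\E\la\phi,a^w\psi\ra\Big|_0^t-\int_0^t\E\la\phi,(\partial_sa+L_\omega a)^w\psi\ra ds\Big|
\le\delta^\kappa\sup_{s\le t}\big(\|\zeta^w\phi(s)\|_*^2+\|\zeta^w\psi(s)\|_*^2\big).
\]
\end{lemma}

\begin{lemma}\label{lem:comp}
Let $u$ be fresh, with momenta in $B(k_0,C_0\theta/2)$. Then, for every $m$,
\[
\limsup_{\delta\to0}\|(U^\xi(\tau')-\tU^\xi(\tau'))u\|_*\le C_m\tau^m\limsup_{\delta\to0}\|u\|_* .
\]
\end{lemma}

We first deduce the theorem from these lemmas.

\subsection{The decomposition into histories}

Choose times $0=s_0<\dots<s_N=t_n$ that include all the $t_j$, with steps $\tau_j=s_j-s_{j-1}\in[\tau/2,\tau]$, and put $s_{N+1}=s_N+\tau$. Each of the two vectors in Theorem \ref{thm:multi} is obtained from $\psi^0_\eps$ by applying successively operators $b_j^wU^{\eta_j}(\tau_j)$, with $|b_j|\le1$ and $\eta_j\in\Rm$. We describe the construction for the right one and omit $\eta_j$. Primes will denote the same objects for the left one.

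Tile the phase space by boxes of side $\tau\theta$ in $x$ and $\theta$ in $k$. Shift the tiling so that each $(X(s_j),K(s_j))$ almost surely avoids the boundaries. The \emph{cells} $c$ are the boxes whose centers satisfy $|x_c|\le M$ and $M^{-1}\le|k_c|\le M$. There are at most $\tau^{-C}$ of them. Write $c\sim c'$ if $|k_c-k_{c'}|\le3d\theta$, and let $\omega_c,\tU_c$ be the directed objects with $k_0=k_c$.

Choose smooth cutoffs $\chi_c=f_c(x)g_c(k)$, with values in $[0,1]$ and compact support in the open cells, and let $\hat\chi_c=g_c(\eps D)f_c(x)$. Let $\mathcal G$ be the event that
\begin{itemize}
\item at each time $s_j$ some $\chi_c$ equals one at $(X(s_j),K(s_j))$, and
\item $|K(t)-K(s)|\le\theta$ whenever $|t-s|\le\tau$ and $s,t\le s_{N+1}$.
\end{itemize}
If the cutoffs are sharp enough, then $\mathbf P(\mathcal G^c)=O(\tau^\infty)$, because $\theta^2/\tau=\tau^{-1/2}$.

A \emph{history} of length $j$ is a sequence $\gamma=(c_0,\dots,c_j)$ with $c_{i-1}\sim c_i$. On $\mathcal G$, the cells visited by the diffusion form a history $\gamma^*$. Define
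\[
\psi_{(c_0)}=\hat\chi_{c_0}\psi^0_\eps,\qquad
\psi_{(c_0,\dots,c_j)}=\hat\chi_{c_j}b_j^w\,\tU_{c_j}(\tau_j)\,\psi_{(c_0,\dots,c_{j-1})}.
\]
The directed model in each step is chosen according to the cell in which the step \emph{ends}. This is what will make distinct histories orthogonal.

Let $T_i$ be the $C_1\tau\theta$-neighborhood of the segment $[x_{c_i},x_{c_i}+\tau_{i+1}k_{c_i}]$, where $C_1$ is a large constant. Call $\gamma$ \emph{safe} if $T_i\cap T_{i'}=\emptyset$ whenever $i+2\le i'\le j$. Call it \emph{admissible} if $j=0$ or $(c_0,\dots,c_{j-1})$ is safe.

\begin{lemma}\label{lem:safe}
If $\gamma=(c_0,\dots,c_j)$ is safe and $c\sim c_j$, then $\psi_\gamma$ is fresh for $(\omega_c,\tau_{j+1})$.
\end{lemma}

\noindent{\bf Proof.} The kernels of the cutoffs and of the $b_i^w$ decay rapidly on the scale $\eps\rho$. Together with Lemma \ref{lem:speed}, this shows that each factor of $\Pi\psi_\gamma$ respects the velocity bounds up to a distance $\delta/|\ln\delta|^3$, with an error $O(h^\infty)$, for every field $F$. Using the coordinate directions, we see that during step $i+1$ the wave is $O(h^\infty)$ outside the tube with the axis of $T_i$ and half its radius. Here $\Pi$ counts as step $j+1$. In checking (\ref{fresh}) we may therefore assume that the ball $B$ in which the field is changed lies in $T_j$.

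Change the field in one propagator at a time and use Duhamel's formula. The difference is a sum of time integrals of the form
\[
\eps^{-1}\,(\hbox{later factors})\,(\hbox{bounded function supported in }B)\,(\hbox{wave at that time}).
\]
Steps $1,\dots,j-1$ take place in $T_0,\dots,T_{j-2}$, which miss $B$, so their contributions are negligible. In step $j$ and in $\Pi$, all group velocities have a positive component along $k_c$. The ball $B$ lies ahead of $x$ in this direction by at least $\delta\rho|k_c|/2\gg\delta$. Lemma \ref{lem:speed} with $e=-k_c/|k_c|$ and $v=0$ shows that these terms are negligible on $B(x,2d\delta)$. $\Box$

\medskip
Let $\gamma,\gamma'$ be admissible histories of length $j$, and let $a\in C_b^\infty$. We claim that
\begin{equation}\label{pair}
\lim_{\delta\to0}\E\la\psi'_{\gamma'},a^w\psi_\gamma\ra
=\one_{\gamma=\gamma'}\int\chi_{c_0}^2\tilde P_1\Big(\chi_{c_1}^2\bar b_1'b_1\tilde P_2\big(\cdots\chi_{c_j}^2\bar b_j'b_j\,a\big)\Big)dW_0 ,
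\end{equation}
where $\tilde P_i=\exp(\tau_iL_{\omega_{c_i}})$, with $\xi'-\xi=\eta_i'-\eta_i$. Indeed, if the last cells differ, the cutoffs have disjoint supports and the limit is zero. If they agree, both waves use the same $\omega_{c_j}$ in the last step, and both start this step fresh, by Lemma \ref{lem:safe}. Apply Lemma \ref{lem:gen} with $\zeta=1$ and the test function $\exp((\tau_j-s)L_{\omega_{c_j}})(\chi_{c_j}^2\bar b'_jb_ja)$. This removes the last step, and (\ref{pair}) follows by induction on $j$. The same formula holds with both vectors unprimed, or both primed.

The directed and the true diffusion have the same law until $K$ leaves $B(k_{c_i},C_0\theta)$. Hence, on the cell $c_{i-1}$, $\tilde P_if$ differs from its analogue for $\mathcal L$ by $O(\tau^\infty)\|f\|_\infty$. Let $\mathcal A$ be any set of admissible histories of length $j$, and put $\psi_{\mathcal A}=\sum_{\gamma\in\mathcal A}\psi_\gamma$. Sum (\ref{pair}) over $\mathcal A$ and replace the $\tilde P_i$ one at a time, starting from the last. Since $\sum_c\chi_c^2\le1$, and there are only polynomially many cells and steps, we obtain
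\begin{equation}\label{sum}
\lim_{\delta\to0}\E\la\psi'_{\mathcal A},a^w\psi_{\mathcal A}\ra=\mathbf E\big[\mathcal Y_j\,a(X(s_j),K(s_j));\ \mathcal G,\ \gamma^*|_j\in\mathcal A\big]+O(\tau^\infty)\|a\|_\infty .
\end{equation}
Here $\gamma^*|_j$ is the initial part of $\gamma^*$ of length $j$, and
\[
\mathcal Y_j=\prod_{l=1}^j(\bar b'_lb_l)(X(s_l),K(s_l))\,e^{i(\eta_l'-\eta_l)(Z(s_l)-Z(s_{l-1}))}.
\]
In particular, the unprimed version of (\ref{sum}) gives
\begin{equation}\label{norm}
\lim_{\delta\to0}\|\psi_{\mathcal A}\|_*^2\le\mathbf P(\mathcal G,\ \gamma^*|_j\in\mathcal A)+O(\tau^\infty).
\end{equation}

Let $\Psi_j$ be the sum of $\psi_\gamma$ over the safe histories of length $j$, and let $\Psi_{j,c}$ be the part that ends in $c$. The vector $\Psi_{j,c}$ is fresh, and its norm is at most $2$ in the limit, by (\ref{norm}). Let $p_j$ be the probability that $\mathcal G$ occurs and $\gamma^*$ first becomes unsafe at step $j$. We claim that
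\begin{equation}\label{step}
\limsup_{\delta\to0}\|\Psi_{j+1}-b_{j+1}^wU(\tau_{j+1})\Psi_j\|_*\le\sqrt{p_{j+1}}+O(\tau^\infty).
\end{equation}
By (\ref{norm}), up to an error of this size $\Psi_{j+1}$ equals the sum over all admissible histories, which is
\[
\sum_c\sum_{c'\sim c}\hat\chi_{c'}b_{j+1}^w\tU_{c'}(\tau_{j+1})\Psi_{j,c}.
\]
By Lemma \ref{lem:comp} we may replace $\tU_{c'}$ in this sum, and $U$ in (\ref{step}), by $\tU_c$, at the cost $O(\tau^\infty)$. It remains to bound $(1-\sum_{c'\sim c}\hat\chi_{c'})b^w_{j+1}\tU_c\Psi_{j,c}$ for each $c$. By Lemma \ref{lem:gen} and (\ref{sum}), the limit of its squared norm is at most $O(\tau^\infty)$ plus the probability that the diffusion is in $c$ at time $s_j$ and $\sum_{c'\sim c}\chi_{c'}\ne1$ at time $s_{j+1}$. This event is contained in $\mathcal G^c$, and (\ref{step}) follows.

Similarly, $\limsup\|\Psi_0-\psi^0_\eps\|=O(\tau^\infty)$. As $\|b_j^wU\|\le1+o(1)$, the errors in (\ref{step}) simply add up. Thus $\Psi_N$ and $\Psi'_N$ approximate the two vectors in the theorem within $\sum_j\sqrt{p_j}+O(\tau^\infty)$. By (\ref{sum}),
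\[
\lim_{\delta\to0}\E\la\Psi_N',\Psi_N\ra=\mathbf E\mathcal Y_N+O\Big(\sum_jp_j\Big)+O(\tau^\infty),
\]
and $\mathbf E\mathcal Y_N$ is the asserted limit. The theorem follows by letting $\tau\to0$, once we show that
\begin{equation}\label{pj}
\sum_j\sqrt{p_j}\le C\tau^{1/16}.
\end{equation}

\subsection{The estimate for the self-intersections}

We use the following result of Kusuoka and Stroock \cite[Corollary 3.25]{KS}. Consider a stochastic differential equation in Euclidean space with $C_b^\infty$ coefficients. Suppose that the noise fields, and their iterated brackets with each other and with the drift, span the space at each point of a compact set. Then for starting points in that set the solution has a density bounded by $Ct^{-\nu}$ on bounded time intervals, for some $\nu\ge1$.

Since $\mathsf D(k)$ is homogeneous, scaling reduces our process to the case $|K|=1$. The columns $\sigma_i$ of $\sqrt{2\mathsf D}$ are smooth and span the tangent space of the sphere. The bracket of $\sigma_i$ with the drift has $x$-component $\sigma_i$. A second bracket with $\sigma_i$ has $x$-component $(\sigma_i\cdot\nabla_k)\sigma_i$, whose component along $k$ is $-|\sigma_i|^2$. So the brackets span. To be in Euclidean space we consider $(X,\varrho K)$, where $\varrho$ is an independent diffusion confined to $(1/2,2)$ and non-degenerate there. Integrating out $\varrho K$ and using the Markov property, we get
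\begin{equation}\label{small}
\mathbf P(|X(t)-X(s)|\le w)\le C(t-s)^{-\nu}w^d,\qquad 0\le s<t\le t_n+1 .
\end{equation}

On $\mathcal G$, the tube $T_i$ lies within $C\tau\theta$ of $X([s_i,s_{i+1}])$. If $\gamma^*$ becomes unsafe at step $j$, then $|X(t)-X(s)|\le C\tau\theta$ for some $t\in[s_j,s_{j+1}]$ and $s\le t-\tau/2$. Put $\bar t=\tau^{1/(8\nu)}$. Outside an event of probability $O(\tau^\infty)$, $K$ varies by less than $1/(2M)$ on every interval of length $2\bar t$. On such intervals $|X(t)-X(s)|\ge(t-s)/(2M)$, so necessarily $t-s\ge2\bar t$.

Round $s$ and $t$ to multiples of $\tau\theta$. There are at most $C\theta^{-1}(\tau\theta)^{-1}$ pairs, so (\ref{small}) and $d\ge3$ give
\[
p_j\le C\theta^{-1}(\tau\theta)^{-1}\tau^{-1/8}(\tau\theta)^3=C\tau^{2+1/8}.
\]
Since $N\le C/\tau$, this proves (\ref{pj}). $\Box$

\subsection{The proofs of Lemmas \ref{lem:speed} and \ref{lem:gen}}

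{\bf Proof of Lemma \ref{lem:speed}.} Take a smooth $g$ with $g(-\infty)=0$ and $g'>0$, such that $g'(q)=q^{2m}$ for $q\ge1$ and $g'(q)=q^{-2}$ for $q\le-1$. Then
\[
\Big|\frac{g(q+q')-g(q)}{\sqrt{g'(q)g'(q+q')}}-q'\Big|\le C|q'|^2\la q'\ra^C .
\]
Evaluate $g$ and $g'$ at $(e\cdot x-x_1-vt)/(A\eps)$, with $A\ge1$. The potential commutes with $g$. The operator $\omega(\eps D)$ is a first order differential operator plus a superposition of translations by $\eps y$ with a Schwartz weight in $y$. Therefore $u(t)=\tU^\xi(t)u_0$ satisfies
\[
\frac d{dt}\la u,gu\ra=\frac1{A\eps}\Big\la\sqrt{g'}u,\big[e\cdot\nabla\omega(\eps D)-v+O(A^{-1})\big]\sqrt{g'}u\Big\ra ,
\]
where the error is measured in operator norm. The right side is non-positive for a large fixed $A$. If $u_0\in C_c^\infty$ is supported in $\{e\cdot x<x_1\}$, we conclude that
\[
g\Big(\frac s{A\eps}\Big)\,\|\one_{\{e\cdot x>x_1+vt+s\}}u(t)\|^2\le g(0)\|u_0\|^2 .
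\]
This implies the lemma. $\Box$

\medskip\noindent{\bf Proof of Lemma \ref{lem:gen}.} We use the variables $y=x/\delta$ and $\sigma=t/\delta$. Now $\Phi_s$ denotes the free Heisenberg evolution for $\omega$, and $\cI b$ is the symbol of $\frac ih(V^{\xi'}b^w-b^wV^\xi)$. We truncate their expansions in $h$ at a high order. This causes errors $O(\delta^m)$, with $m$ as large as we wish, which we omit.

The operator $\cI$ is then a differential operator in $k$ that maps $\cS$ to $\rho\cS$. Its leading part is $\mathcal D(y)=-\nabla V\cdot\nabla_k+i(\xi'-\xi)S$. For $|s|\le4\rho$, $\Phi_s$ preserves $\cS$. The symbol $\Phi_sb$ is a combination of $y$-derivatives of $b$ at $(y+s\nabla\omega(k),k)$, and its leading term is the value of $b$ there. Neither operation enlarges supports in $k$.

For a possibly random symbol $b$, write $[b](\sigma)=\E\la\phi(\sigma),b^w\psi(\sigma)\ra$. If $b\in\cS$ is supported in the $k$-support of $a$, then $b^w-\zeta^wb^w\zeta^w$ is negligible. So $|[b]|\le Cm_\zeta$ up to a negligible error, where $m_\zeta$ is the supremum in the statement. Duhamel's formula reads
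\begin{equation}\label{duh}
[b](\sigma)=[\Phi_sb](\sigma-s)+\lambda\int_0^s[\cI\Phi_{s'}b](\sigma-s')\,ds' .
\end{equation}

Freshness enters as follows. Let $b$ be a symbol in $\rho^2\cS$ such that $b(y,k)$ depends on $F$ only through its derivatives at points $y+s'\nabla\omega(k)$. Suppose that either $s'=\rho$ for all these points, or $s'\in[3\rho,4\rho]$ for all of them. We claim that
\begin{equation}\label{split}
[b]-[\E b]\quad\hbox{is negligible.}
\end{equation}
Write $b=\sum_lb_l$, using a partition of unity subordinate to the balls $B(l,d)$, $l\in\mathbb Z^d$. Only polynomially many $l$ matter, and $b_l^w$ may be restricted on both sides to $B(l,2d)$. For small $\theta$, the symbol $b_l$ depends only on $F$ in $B(l+sk_0,s|k_0|/4)$, with $s=\rho$ or $s=7\rho/2$ respectively. By (\ref{fresh}), we may compute $\phi$ and $\psi$ on $B(l,2d)$ with $F$ set to zero in the ball of twice this radius. Then (\ref{mix}) factors the expectation up to a negligible error, and (\ref{split}) follows.

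The derivative of $\E\la\phi,a^w\psi\ra$ in the original time is
\[
[\partial_ta+\nabla\omega\cdot\nabla_xa]+\lambda^{-1}[\cI a]+O(\eps m_\zeta).
\]
The times $\sigma\le4\rho$ contribute $O(\lambda\rho^2m_\zeta)$ to its integral. For $\sigma>4\rho$, freeze the time argument of $a$ and apply (\ref{duh}) to $b=\cI a$ with $s=\rho$. The first term is negligible by (\ref{split}), because $\E\,\cI a=0$. Hence
\[
\lambda^{-1}[\cI a](\sigma)=\int_0^\rho[b_s](\sigma-s)\,ds,\qquad b_s=\cI\Phi_s\cI a\in\rho^2\cS .
\]
Apply (\ref{duh}) again to go back by $3\rho$, use (\ref{split}) for $\Phi_{3\rho}b_s$, and return to time $\sigma$ by (\ref{duh}). This gives
\[
[b_s](\sigma-s)=[\Phi_{-s}\E b_s](\sigma)+O(\lambda\rho^4m_\zeta).
\]
By stationarity, $\E b_s$ depends on $y$ only through $x=\delta y$. Therefore
\[
\Phi_{-s}\E b_s-\E[\mathcal D(0)\mathcal D(s\nabla\omega)]a\ \in\ (h+\delta)\rho^5\cS .
\]
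Since $|\nabla\omega|\ge|k_0|/2$, the integral of the last expectation over $s\ge\rho$ is negligible. Its integral over $s\ge0$ is $L_\omega a-\nabla\omega\cdot\nabla_xa$. The total error is $O((\lambda+h)\rho^6m_\zeta)$, which is at most $\delta^\kappa m_\zeta$ for small $\delta$. $\Box$

\subsection{The proof of Lemma \ref{lem:comp}}

A direct use of Duhamel's formula would lose a factor $\delta^{-1/2}$. We avoid this by bisecting the time interval. We omit $\xi$. Put $\mu_j=2^{-j}\tau'$, and let $n$ be the last index with $\mu_n\ge\delta^\kappa$. Set
\[
\varrho_j=C_0\theta/2+\sum_{i=1}^j\mu_i^{1/4}\le0.9\,C_0\theta .
\]
For $1\le j\le n+1$ let $\chi_j$ be a multiplier with values in $[0,1]$, supported in $B(k_0,\varrho_j)$ and equal to one on $B(k_0,\varrho_{j-1}+\mu_j^{1/4}/2)$. These can be chosen in a bounded subset of $\cS$.

Suppose that $w=\Pi u$ has momenta in $B(k_0,\varrho_{j-1})$, that $s\le2\mu_j$, and that $\tU(s)\Pi$ is a word. We claim that
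\begin{equation}\label{exit}
\|(1-\chi_j)\tU(s)w\|_*\le C_m\mu_j^m\|u\|_*+\hbox{a negligible term}.
\end{equation}
Take cutoffs $\zeta_0,\dots,\zeta_{4m}$, varying on the scale $\mu_j^{1/4}$, that vanish on $B(k_0,\varrho_{j-1})$ and equal one on the support of $1-\chi_j$. Arrange that $\zeta_{i-1}=1$ on the support of $\zeta_i$. Then $|\mathcal L_\omega\zeta_i^2|\le C_m\mu_j^{-1/2}\zeta_{i-1}^2$. Let $m_i=\sup_{s'\le s}\|\zeta_i^w\tU(s')w\|_*^2$. Lemma \ref{lem:gen}, with $\phi=\psi$, $a=\zeta_i^2$ and $\zeta=\zeta_{i-1}$, gives
\[
m_i\le C_m(\mu_j^{1/2}+\delta^\kappa)m_{i-1}+\hbox{a negligible term}.
\]
Since $m_0\le\|u\|_*^2$ and $\delta^\kappa\le2\mu_j$, iteration proves (\ref{exit}).

Now put $\mathcal E_j=U(\mu_j)-\tU(\mu_j)$. Then
\[
\mathcal E_{j-1}w=U(\mu_j)\mathcal E_jw+\mathcal E_j\chi_j\tU(\mu_j)w+\mathcal E_j(1-\chi_j)\tU(\mu_j)w .
\]
The last term is controlled by (\ref{exit}). The first two terms apply $\mathcal E_j$ to vectors with momenta in $B(k_0,\varrho_j)$. Start from $\mathcal E_0u$ and iterate. All vectors that occur are of the form $\Pi u$, where $\Pi$ has at most $2n$ factors and the total duration never exceeds $\tau'$. Up to a negligible error we obtain
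\[
\|\mathcal E_0u\|_*\le C_m\sum_{j=1}^n2^j\mu_j^m\|u\|_*+2^n\max_w\|\mathcal E_nw\|_* ,
\]
where the vectors $w$ have momenta in $B(k_0,\varrho_n)$. The sum is $O(\tau^m)$ for $m\ge2$.

For the last term, let $\chi$ be a multiplier supported in $B(k_0,C_0\theta)$ and equal to one on $B(k_0,0.95\,C_0\theta)$. Since $\omega$ is quadratic on the support of $\chi$,
\[
U(\mu_n)w-\chi\tU(\mu_n)w=\frac\lambda{i\eps}\int_0^{\mu_n}U(\mu_n-s)\,[V^\xi(\cdot/\delta),\chi]\,\tU(s)w\,ds .
\]
The commutator has norm $O(h)$, and its product with $\chi_{n+1}$ is $O(h^\infty)$. By (\ref{exit}), the vector $(1-\chi_{n+1})\tU(s)w$ is negligible in $\|\cdot\|_*$. Hence $\mathcal E_nw$ is negligible. As $2^n\le\delta^{-\kappa}$, this proves the lemma and completes the proof of Theorem \ref{thm:multi}. $\Box$

\section{Proof of Theorem \ref{thm:main}}\label{sec:res}

In this section $\kappa>0$ is a new small constant that depends only on $d$, and $r=\lceil\lambda^{-\kappa}\rceil$. The exponents in factors $r^C$ will depend only on $d$. We choose $\kappa$ at the end so that all these factors are at most $\lambda^{-1/200}$.

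Every subsequence has a further subsequence along which either $h\le r^{-1/2}$ or $h\ge r^{-1/2}$. The first case is covered by Theorem \ref{thm:multi}. So we assume that $r^{-1/2}\le h\le C$.

Measure space and time in units of $\eps$. The Hamiltonians become $H_0+\lambda v^j$, with $H_0=-\Delta/2$ and $v^j(x)=V^j(hx)$, $j=0,1$. More generally, call $v$ \emph{regular} if $v(\cdot/h)$ is real, stationary, centered, bounded, and satisfies (\ref{mix}), with constants independent of $\lambda$. Put
\[
G=G[v](z)=(H_0+\lambda v-z)^{-1},\qquad G_0=(H_0-z)^{-1},\qquad z=E+i\eta,
\]
where throughout $|E|\le r$ and $\lambda^2/r\le\eta\le1$.

Let $\one_x$, $x\in r\mathbb Z^d$, be the indicator of the cube of side $r$ centered at $x$. Let $B_x=B(x,2dr)$ and $B_x'=B(x,4dr)$. For a random operator $T$, write $T\prec\Lambda$ if
\[
\sup_{x,y}\E\|\one_xT\one_y\|^p\le C_p\Lambda^p\quad\hbox{for all }p .
\]
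``With high probability'' means outside an event of negligible probability. If $T\prec\Lambda$, then with high probability $\|\one_xT\one_y\|\le r\Lambda$ for any polynomially large family of pairs $x,y$.

The Combes--Thomas bound \cite{CT}, $\|\one_xG\one_y\|\le C\eta^{-1}e^{-c\eta|x-y|/r}$, holds for every uniformly bounded $v$. It restricts all the sums over cubes below to polynomially many terms. It also makes the contributions of exceptional events negligible. We use both facts without further comment.

The theorem is a consequence of the following estimate.

\begin{proposition}\label{prop:law}
For every regular field, $G-G_0\prec\lambda^{1/20}$, uniformly in $z$.
\end{proposition}

We need three elementary facts. First, $\|\one_xe^{-itH_0}\one_y\|\le\min(1,Cr^dt^{-d/2})$. With $\ell=\lambda^{-1/4}$ and $G_0^\ell=i\int_0^\ell e^{it(z-H_0)}dt$, this gives
\begin{equation}\label{free}
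G_0\prec r^2,\qquad\|G_0^\ell\|\le\ell,\qquad G_0-G_0^\ell\prec r^d\lambda^{1/8}.
\end{equation}
Second, $\|Gf\|^2=\eta^{-1}\Im\la f,Gf\ra$. Third, suppose that $\|\one_{B_x'}G\one_{B_x'}\|\le r^C$, and that $w$ is bounded and supported in $B_x'$. The resolvent identity then gives, for all $f$,
\begin{equation}\label{cavity}
\|\one_{B_x'}G[v+w]f\|\le2\|\one_{B_x'}G[v]f\|,
\end{equation}
and the same holds for the adjoints.

We also need a substitute for Gaussian integration by parts. Expansions of this type are used for correlated random matrices in \cite{EKS}.

\begin{lemma}\label{lem:ibp}
Let $\bv$ be a vector-valued regular field and $\tilde\bv$ an independent copy. Let $\cF(\bv)[\bw]$ be linear in $\bw\in L^\infty$ and twice differentiable in $\bv\in L^\infty$. Then
\[
\E\,\cF(\bv)[\one_x\bv]=\E\,\cF'(\bv)[\one_x\tilde\bv,\one_{B_x}\tilde\bv]+O(\E\mathcal R_x)+O(\beta(hr)\mathcal R_x^0).
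\]
Here $\mathcal R_x$ is the supremum of $|\cF''(\bv+\bw_0)[\one_x\bw_1,\bw_2,\bw_3]|$ over $\bw_i$ supported in $B'_x$ and bounded by the uniform bound on $\bv$. The number $\mathcal R_x^0$ is a deterministic bound for $\cF$ and $\cF'$ on such arguments.
\end{lemma}

\noindent{\bf Proof.} Expand $\cF(\bv)$ to first order around $\one_{B_x^c}\bv$. By mixing, the term of order zero has mean $O(\beta(hr)\mathcal R^0_x)$. In the first order term, change the base point to $\one_{(B_x')^c}\bv$. Use mixing again to replace $\one_{B_x}\bv$ by $\one_{B_x}\tilde\bv$, and then change the base point back to $\bv$. The Taylor remainder and the two changes of base point cost $O(\mathcal R_x)$. $\Box$

\medskip
In our applications $\sum_x\mathcal R^0_x$ is polynomially bounded. Since $hr\ge r^{1/2}$, the last error is negligible.

\subsection{The estimate for the scattering term}

We deduce Theorem \ref{thm:main} from Proposition \ref{prop:law}. Let $A(s)=(e^{(t-\eps s)L_{h_*}}a)^w$ for $0\le s\le t_*=t/\eps$. Differentiate $\la\phi,A\psi\ra$ in $s$. The free motion cancels the transport part of $L_{h_*}$. It therefore suffices to show that
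\[
I=i\lambda\int_0^{t_*}\la\phi,(v^1A-Av^0)\psi\ra\,ds
\]
satisfies
\begin{equation}\label{goal}
\E I=\eps\int_0^{t_*}\E\la\phi,(Q_{h_*}a_s)^w\psi\ra\,ds+o(1),
\end{equation}
where $a_s$ is the symbol of $A(s)$. The kernel of $A$ may be truncated at distance $r$ from the diagonal with a negligible error.

{\it A frequency cutoff.} Take $\eta=\eps=h\lambda^2$ and put $\|u\|_\eta^2=\int_\Rm e^{-2\eta s}\|u(s)\|^2ds$. Extend $\psi$ by zero to $s<0$. The Fourier transform in time of $e^{-\eta s}\psi(s)$ is $-iG(E+i\eta)\psi^0_\eps$. Let $\cP$ be the projection onto $|E|\le r$ in this representation.

Write $H=H_0+\lambda v^0$. The operator $Y=\one_{H>r/2}\one_{H_0\le C}$ satisfies $\|HY-YH_0\|\le C\lambda$, and the two spectral sets are separated by at least $r/3$. So $\|Y\|\le C\lambda/r$, and therefore
\[
\|\psi\|_\eta^2\le\eta^{-1},\qquad\|(1-\cP)\psi\|_\eta^2\le\frac Cr+\frac{C\lambda^2}{\eta r^2}\le\frac Cr .
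\]
The same holds for $\phi$. Replacing $\phi,\psi$ by $\cP\phi,\cP\psi$ changes $I$ by $O(\lambda\eta^{-1/2}r^{-1/2})=O(r^{-1/4})$.

{\it Integration by parts.} Split the explicit potentials in $I$ into cubes and apply Lemma \ref{lem:ibp} with $\bv=(v^0,v^1)$. By Proposition \ref{prop:law} and (\ref{free}), with high probability
\[
\|\one_{B_x'}(G-G_0^\ell)\one_{B_x'}\|\le r^C\lambda^{1/20},\qquad\|\one_{B_x'}G\one_{B_x'}\|\le r^C
\]
for both resolvents, all relevant $x$, and all $|E|\le r$. The last uniformity follows from a polynomial net in $E$.

The derivative of $\cP\psi$ in a direction $w$ is $-\lambda Gw\cP\psi$, where $G$ acts as a multiplier in $E$. By (\ref{cavity}), the remainders add up to at most
\[
\lambda^3r^C\sum_x\|\one_{B_x'}\cP\phi\|_\eta\|\one_{B_x'}\cP\psi\|_\eta\le C\lambda^3r^C\eta^{-1}=o(1).
\]
In the main terms, $G$ appears between two functions supported in $B_x$. Replacing it by $G_0^\ell$ costs $\lambda^2\eta^{-1}r^C\lambda^{1/20}=o(1)$. In the time variable, $G_0^\ell$ maps $u$ to $i\int_0^\ell e^{-is'H_0}u(s-s')ds'$.

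We now undo the cutoffs. Removing $\one_{B_x}$ from $\tilde\bv$ is negligible, by mixing. Removing $\cP$ costs $O(\lambda^2\ell\eta^{-1/2})=o(1)$. Next we replace $\psi(s-s')$ by $e^{is'H_0}\psi(s)$, and similarly for $\phi$. For $s\ge\ell$ the error in the wave is $O(\lambda\ell)$, so the total cost, including the times $s\le\ell$, is $O(\lambda^3\ell^2\eta^{-1}+\lambda^2\ell^2)=o(1)$.

{\it Identification of the limit.} Let $v^j_{s'}=e^{-is'H_0}v^je^{is'H_0}$ and $B=v^1A-Av^0$. We have shown that
\[
\E I=\int_0^{t_*}\E\la\phi,\mathcal Q\psi\ra ds+o(1),\qquad\mathcal Q=-\lambda^2\int_0^\ell\E\big[v^1_{s'}B-Bv^0_{s'}\big]ds' .
\]
In the notation of Section \ref{sec:eq}, the deterministic operator $\mathcal Q$ has the symbol
\[
\eps\int_0^{h\ell}\E[\Phi_{-\sigma}\cI\Phi_\sigma\cI a_s]\,d\sigma .
\]
Return to the original variables and write $a_s$ as a superposition of symbols $e^{iq\cdot x}b_q(k)$. For such a symbol, the integrand is $e^{iq\cdot x}$ times the right side of (\ref{Jh}), with additional factors $e^{\pm i\eps\sigma q\cdot p/2}$ under the integral. Dropping these factors changes the $\sigma$-integral by $O(\delta\ell^2|q|\,\|b_q\|_\infty)$.

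The norm of $(e^{iq\cdot x}c(k))^w$ is $\|c\|_\infty$, and $h\ell\to\infty$. Lemma \ref{lem:J} therefore gives $\|\eps^{-1}\mathcal Q-(Q_{h_*}a_s)^w\|\to0$, uniformly in $s$. This proves (\ref{goal}). $\Box$

\subsection{The proof of Proposition \ref{prop:law}}

Call $f$ \emph{local} if it is a deterministic unit vector supported in one cube. Put $\|u\|_{[p]}=(\sum_x\|\one_xu\|^p)^{1/p}$. The main step is the following self-improving estimate.

\begin{lemma}\label{lem:improve}
Fix $z$ and $m$. Suppose that for every regular field $G\prec r^m$, and that $\lambda\|Gf\|_{[4]}^2\le\Theta$ with high probability, uniformly over local $f$. Then, for every regular field,
\[
G-G_0\prec r^C\Upsilon,\qquad\Upsilon=\Theta+\lambda^{1/3},\qquad C=C(m,d).
\]
\end{lemma}

\noindent{\bf Proof.} The hypotheses also hold for $G^*$, because $G^*f=\overline{G\bar f}$. Let $\bar G=\E G$.

{\it Fluctuations of matrix elements.} We use the rotation of Maurey and Pisier \cite{P}. Let $v_1,v_2$ be independent copies of $v$. The field $v_\varphi=v_1\cos\varphi+v_2\sin\varphi$ is regular, and it is uncorrelated with $\dot v_\varphi=\partial_\varphi v_\varphi$. For local $f,g$ and an integer $p\ge2$, put
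\[
Y=\la g,(G[v_\varphi]-G[v_1])f\ra,\qquad u(\varphi)=\E|Y|^{2p}.
\]
Then $u(0)=0$, and
\[
u'=-2p\lambda\operatorname{Re}\sum_x\E\big[\la G[v_\varphi]^*g,\one_x\dot v_\varphi G[v_\varphi]f\ra\,Y^{p-1}\bar Y^p\big].
\]
Let $\alpha_x$ be the sum of $\|\one_{B_x'}G^*g\|\,\|\one_{B_x'}Gf\|$ over the two resolvents. With high probability,
\[
\alpha_x\le r^C,\qquad\sum_x\alpha_x\le r^C\lambda^{-2},\qquad\lambda^2\sum_x\alpha_x^2\le C\Theta^2 .
\]

Apply Lemma \ref{lem:ibp} with $\bv=(v_1,v_2)$. The terms in which the derivative falls on $G[v_\varphi]$ vanish, because $v_\varphi$ and $\dot v_\varphi$ are uncorrelated. Those in which it falls on $G[v_1]$ are bounded by $C_p\lambda^2\sum_x\alpha_x^2|Y|^{2p-2}$. By (\ref{cavity}),
\[
\mathcal R_x\le C_p\lambda^3r^C\alpha_x\sum_{j=1}^3(|Y|+\lambda r^C)^{2p-j}.
\]
Since $\lambda\le\Upsilon^j$ for $j\le3$, Young's inequality gives $|u'|\le C_p(u+(r^C\Upsilon)^{2p})$. Gronwall's lemma bounds $u(\pi/2)$, and then Jensen's inequality yields
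\begin{equation}\label{entries}
\E|\la g,(G-\bar G)f\ra|^{2p}\le C_p(r^C\Upsilon)^{2p}.
\end{equation}

{\it Fluctuations of blocks.} Let $T=G-\bar G$. Both $(H_0-z)T$ and $T(H_0-z)$ are $\prec\lambda r^m$. Let $P$ be the projection that averages over subcubes of side $1/r$. The Poincar\'e and Caccioppoli inequalities give
\[
\|\one_x(1-P)u\|\le Cr^{-1}\|\one_x\nabla u\|\le Cr^{-1/2}\big(\|\one_{B_x}u\|+\|\one_{B_x}(H_0-z)u\|\big).
\]
Let $\Lambda_p$ be the supremum over $x,y$ of the $L^p$ norm of the random variable $\|\one_xT\one_y\|$; it is finite. The range of $\one_xP$ has dimension $r^{2d}$, so (\ref{entries}) controls the blocks of $PTP$. Using the last display on both sides of $T$, we get
\[
\Lambda_p\le C_pr^C\Upsilon+Cr^{-1/2}\Lambda_p+C_p\lambda r^m .
\]
Hence
\begin{equation}\label{fluct}
G-\bar G\prec r^C\Upsilon .
\end{equation}

{\it The mean.} By stationarity, $\bar G$ and $\Sigma=\lambda^2\E[v\bar Gv]$ are Fourier multipliers, and $\Im\Sigma\ge0$. We have $\|\one_x\Sigma\one_y\|\le C\lambda^2r^m$, with an additional factor $\beta(h|x-y|/4)$ when $|x-y|\ge4dr$. Thus the iterated commutators of $\Sigma$ with $x/r$ are $O(\lambda^2r^m)$. Since $\|e^{it\Sigma}\|\le1$, taking $d+1$ commutators gives
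\[
\|\one_x(e^{it\Sigma}-1)\one_y\|\le Ct\lambda^2r^m(1+t\lambda^2r^m)^d\la(x-y)/r\ra^{-d-1}.
\]
Let $G_\Sigma=(H_0-\Sigma-z)^{-1}=i\int_0^\infty e^{it(z-H_0)}e^{it\Sigma}dt$. The dispersive estimate, $d\ge3$ and $\eta\ge\lambda^2/r$ imply
\begin{equation}\label{GS}
\|\one_x(G_\Sigma-G_0)\one_y\|\le r^C\int_0^\infty e^{-\eta t}t^{-3/2}\,t\lambda^2(1+t\lambda^2)^d\,dt\le r^C\lambda .
\end{equation}
In particular, $\|G_\Sigma^*g\|^2\le\eta^{-1}\Im\la g,G_\Sigma g\ra\le r^C\lambda^{-2}$ for local $g$.

Taking expectations in $(H_0-z)G=1-\lambda vG$, we obtain
\[
\bar G-G_\Sigma=-G_\Sigma\big(\lambda\E[vG]+\Sigma\bar G\big).
\]
Apply Lemma \ref{lem:ibp} to $\lambda\E\la G_\Sigma^*g,\one_xvGf\ra$, for local $f,g$. The main term is
\[
-\lambda^2\E\la G_\Sigma^*g,\one_x\tilde v\,G\,\one_{B_x}\tilde v\,Gf\ra .
\]
If the middle $G$ is replaced by $\bar G$, these terms add up to $-\la G_\Sigma^*g,\Sigma\bar Gf\ra$, up to a negligible mixing error. By (\ref{fluct}) and (\ref{cavity}), this replacement and the remainders cost at most
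\[
r^C(\lambda^2\Upsilon+\lambda^3)\sum_x\E\big[\|\one_xG_\Sigma^*g\|\,\|\one_{B_x'}Gf\|\big]\le r^C\Upsilon .
\]
The bound is uniform in $f$ and $g$, so $\bar G-G_\Sigma\prec r^C\Upsilon$. Together with (\ref{fluct}) and (\ref{GS}), this proves the lemma. $\Box$

\medskip
We now lower $\eta$ in two stages. For $z'=E+i\eta'$ with $\eta'\ge\eta$ we have
\begin{equation}\label{resid}
G(z)=G(z')+i(\eta-\eta')G(z')G(z),\qquad\|G(z)f\|\le\frac{\eta'}\eta\|G(z')f\| .
\end{equation}
Combining these with $\|G(z')f\|^2=\Im\la f,G(z')f\ra/\eta'$, we find that
\begin{equation}\label{mono}
G(z')\prec r^2\quad\hbox{implies}\quad G(z)\prec r^2\eta'/\eta .
\end{equation}

{\it The range $\eta\ge\lambda^2r^{C_2}$.} Here $C_2=2C(3,d)+8$, with $C(3,d)$ from Lemma \ref{lem:improve}. Suppose that $G\prec r^3$ and $G-G_0\prec\Lambda$ for all regular fields, and put $\Lambda_1=\Lambda+r^d\lambda^{1/8}$. Split $G=G_0^\ell+(G-G_0^\ell)$. By (\ref{free}), with high probability
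\begin{equation}\label{l4}
\lambda^2\|Gf\|_{[4]}^4\le C\lambda^2\ell^4+Cr^2\Lambda_1^2\,\lambda^2\big(r^4\eta^{-1}+\ell^2\big)\le C\lambda+Cr^{6-C_2}\Lambda_1^2 .
\end{equation}
Lemma \ref{lem:improve} then replaces $\Lambda$ by $\Lambda/r+r^C\lambda^{1/8}$. Starting from $\Lambda=r^3$, a bounded number of iterations gives
\begin{equation}\label{stage1}
G-G_0\prec r^C\lambda^{1/8},
\end{equation}
and so $G\prec r^2$. By (\ref{mono}), the hypothesis $G\prec r^3$ now holds down to $\eta/r$. It is trivially true at $\eta=1$. Hence a bounded number of steps proves (\ref{stage1}) in the whole range.

{\it The range $\lambda^2/r\le\eta\le\eta'=\lambda^2r^{C_2}$.} By (\ref{mono}), $G(z)\prec r^{C_2+3}$. Let $f$ be local. Let $\one_{\mathcal B}$ be the indicator of a polynomially large union of cubes outside which $G(z)f$ is negligible. Decompose
\[
\one_{\mathcal B}\Im G(z')\one_{\mathcal B}=\one_{\mathcal B}\Im G_0^\ell(z')\one_{\mathcal B}+T .
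\]
The first operator has norm at most $\ell$ on $L^2$, and hence from $\|\cdot\|_{[4/3]}$ to $\|\cdot\|_{[4]}$. We have $\|T\|_{[2]\to[2]}\le2/\eta'$. By (\ref{stage1}) and (\ref{free}), $\|T\|_{[1]\to[\infty]}\le r^C\lambda^{1/8}$ with high probability. Interpolating, and using $G(z')G(z')^*=\Im G(z')/\eta'$, we get
\[
\|\one_{\mathcal B}G(z')\|_{[2]\to[4]}^2\le r^C\lambda^{1/16-3}.
\]
Also $\|G(z)f\|\le r^C\lambda^{-1}$ with high probability. Now (\ref{resid}), together with (\ref{l4}) at $z'$, gives
\[
\lambda^2\|\one_{\mathcal B}G(z)f\|_{[4]}^4\le C\lambda^2\|G(z')f\|_{[4]}^4+C\lambda^2(\eta')^4\|\one_{\mathcal B}G(z')\|_{[2]\to[4]}^4\|G(z)f\|^4\le r^C\lambda^{1/8}.
\]
One more application of Lemma \ref{lem:improve} yields $G-G_0\prec r^C\lambda^{1/16}$. For small $\kappa$ this is Proposition \ref{prop:law}, and the proof of Theorem \ref{thm:main} is complete. $\Box$

\begin{thebibliography}{99}\small

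\bibitem{APSS} J. Arbunich, F. Pusateri, I. M. Sigal and A. Soffer, Maximal speed of quantum propagation, Lett. Math. Phys. 111 (2021).

\bibitem{BKR} G. Bal, T. Komorowski and L. Ryzhik, Self-averaging of Wigner transforms in random media, Comm. Math. Phys. 242 (2003), 81--135.

\bibitem{BR2} G. Bal and L. Ryzhik, Stability of time reversed waves in changing media, Discrete Contin. Dyn. Syst. 12 (2005).

\bibitem{BR} G. Bal and L. Ryzhik, Wave field correlations in weakly mismatched random media, Stoch. Dyn. 6 (2006).

\bibitem{BV} G. Bal and R. Ver\'astegui, Time reversal in changing environments, Multiscale Model. Simul. 2 (2004).

\bibitem{BDH} A. Black, R. Drogin and F. Hern\'andez, Self-consistent equations and quantum diffusion for the Anderson model, arXiv:2506.06468.

\bibitem{CT} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973).

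\bibitem{DGL} D. D\"urr, S. Goldstein and J. Lebowitz, Asymptotic motion of a classical particle in a random potential in two dimensions: Landau model, Comm. Math. Phys. 113 (1987).

\bibitem{EKS} L. Erd\H os, T. Kr\"uger and D. Schr\"oder, Random matrices with slow correlation decay, Forum Math. Sigma 7 (2019).

\bibitem{EY} L. Erd\H os and H.-T. Yau, Linear Boltzmann equation as the weak coupling limit of a random Schr\"odinger equation, Comm. Pure Appl. Math. 53 (2000).

\bibitem{Gr} R. B. Griffiths, Consistent histories and the interpretation of quantum mechanics, J. Stat. Phys. 36 (1984).

\bibitem{H} F. Hern\'andez, Quantum diffusion via an approximate semigroup property, Probab. Math. Phys. 5 (2024).

\bibitem{KP} H. Kesten and G. Papanicolaou, A limit theorem for stochastic acceleration, Comm. Math. Phys. 78 (1980).

\bibitem{KR} T. Komorowski and L. Ryzhik, Diffusion in a weakly random Hamiltonian flow, Comm. Math. Phys. 263 (2006).

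\bibitem{KR2} T. Komorowski and L. Ryzhik, The stochastic acceleration problem in two dimensions, Israel J. Math. 155 (2006).

\bibitem{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus, Part II, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985).

\bibitem{P} G. Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem{Sp} H. Spohn, Derivation of the transport equation for electrons moving through random impurities, J. Stat. Phys. 17 (1977).

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, Multidimensional Diffusion Processes, Springer, 1979.

\bibitem{Z} M. Zworski, Semiclassical Analysis, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
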